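\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\title{Poisson spacing statistics for lattice points over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that over $\F_q[T]$, in the limit of large $q$, the lattice points on an individual sphere are Poissonian at the scale of their mean spacing. We also show that the values of $\alpha x^2+y^2$ and the fractional parts of $\alpha n^2$ have exponentially distributed gaps, under explicit conditions on $\alpha$. These are function field forms of conjectures of Bourgain--Rudnick--Sarnak, Berry--Tabor and Rudnick--Sarnak--Zaharescu.
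\end{abstract}
\maketitle

\section{Introduction}

A family of point sets has Poisson statistics if, at the scale of the mean spacing, it is distributed like a set of independent uniform points. Kurlberg and Lester \cite{KL} proved this for the lattice points on almost every circle $x^2+y^2=n$ that contains any. Such a circle carries only a power of $\log n$ lattice points, and correlations of every order can be computed by averaging over the prime factors of $n$.

Much less is known when the number of points is a power of the parameter. Three well-known conjectures are of this kind.

Bourgain, Rudnick and Sarnak \cite{BRS1,BRS2} conjectured that the lattice points on the sphere $x_1^2+x_2^2+x_3^2=n$ are locally Poissonian as $n\to\infty$ through admissible square free values. The nearest neighbor distribution is unknown even for almost all $n$.

Berry and Tabor \cite{BT} predicted Poisson spacings for the energy levels of a generic integrable system, such as the levels $\alpha x^2+y^2$ of a rectangular billiard. For flat $2$-tori the pair correlation is known almost everywhere \cite{Sarnak} and under Diophantine conditions \cite{EMM}, and the triple correlation is known on average \cite{ABR}. See \cite{VanderKam,KMW} for higher dimensions.

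Rudnick, Sarnak and Zaharescu \cite{RS,RSZ} conjectured Poisson spacings for $\alpha n^2$ modulo one, for Diophantine $\alpha$ whose approximants have nearly square free denominators. They obtained the pair correlation for almost every $\alpha$, and all correlations along a subsequence for certain well approximable $\alpha$. Higher correlations of $\alpha n^d$ are known for almost every $\alpha$ when $d$ is large in terms of the order \cite{LRT}.

In this article we prove analogues of all three conjectures over $\F_q[T]$, in the large $q$ limit of Katz and Sarnak \cite{KS}. The results hold for individual $n$ and $\alpha$, and they give the full limiting distribution.

Let $q$ be odd, let $\ell\ge4$ and put $m=2\ell-2$. For $n\in\F_q[T]$ of degree $2m$ let
\[
\mathcal E(n)=\{x\in\F_q[T]^3:\ x_1^2+x_2^2+x_3^2=n,\ \deg x_i\le m\}.
\]
The points $T^{-m}x$, $x\in\mathcal E(n)$, lie on the compact sphere
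\[
\{\xi\in\F_q[[1/T]]^3:\ \xi_1^2+\xi_2^2+\xi_3^2=T^{-2m}n\}.
\]
A \emph{cap} is a class of points of this sphere modulo $T^{-\ell}$, that is, a ball of radius $q^{-\ell}$. The degree of $n$ is chosen so that the number of caps and the number of lattice points are both about $q^{2\ell}$. Let $P_n(j)$ be the proportion of caps that contain exactly $j$ of the points $T^{-m}x$.

\begin{thm}\label{thm:sphere}
Let $n\in\F_q[T]$ be any square free polynomial of degree $4\ell-4$, and let $D=2^{2\ell-3}$. Then for $0\le j\le D$,
\begin{equation}\label{eq:exact}
P_n(j)=\frac1{j!}\sum_{i=0}^{D-j}\frac{(-1)^i}{i!}+O_\ell(q^{-1/2}).
\end{equation}
Moreover, for $1\le r\le D$ we have, with an absolute implied constant,
\begin{equation}\label{eq:uniform}
\sum_{j\ge0}\Big|P_n(j)-\frac{e^{-1}}{j!}\Big|\ll\frac{2^r}{r!}+\frac{2^{20r\ell}}{\sqrt q}.
\end{equation}
\end{thm}

The main term in \eqref{eq:exact} is the probability that a random permutation of $D$ letters has $j$ fixed points. By \eqref{eq:uniform}, the counts are asymptotically Poisson, uniformly in $n$, whenever $\ell\to\infty$ and $\ell=o(\log q)$. In that limit the proportion of lattice points with no neighbor within distance $q^{-\ell}$ tends to $1/e$.

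To speak of gaps we need an ordering. Let $q=p$ be prime and read a power series as an expansion in base $p$:
\[
\iota\Big(\sum_{j\ge1}a_jT^{-j}\Big)=\sum_{j\ge1}a_jp^{-j}\in[0,1],\qquad a_j\in\{0,\dots,p-1\}.
\]
For a list $0\le\theta_1\le\dots\le\theta_N\le1$ define the joint spacing measure
\[
\mu_{t,N}=\frac1{N-t}\sum_{j\le N-t}\delta\big(N(\theta_{j+1}-\theta_j,\dots,\theta_{j+t}-\theta_{j+t-1})\big).
\]
We say that a family of lists depending on $p$, an integer $m$ and $\alpha\in\F_p((1/T))$ has \emph{Poisson spacings} if, for all $t$ and all bounded intervals $I_1,\dots,I_t\subset\R_{\ge0}$,
\begin{equation}\label{eq:gaps}
\lim_{m\to\infty}\limsup_{p\to\infty}\sup_\alpha\bigg|\mu_{t,N}(I_1\times\dots\times I_t)-\prod_{i=1}^t\int_{I_i}e^{-s}\,ds\bigg|=0 .
\end{equation}
By a \emph{denominator} of $\alpha$ we mean the denominator of a convergent of its continued fraction.

\begin{thm}\label{thm:rect}
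Let $\alpha$ range over the series of degree $0$ that have a denominator of degree in $[2,2m-2]$. Then the numbers
\[
\iota\big(T^{1-2m}(\alpha x^2+y^2)\big),\qquad x,y\in\F_p[T],\quad \deg x,\ \deg y<m,
\]
with $x$ and $y$ each taken up to sign, have Poisson spacings.
\end{thm}

Some condition is needed, since for constant $\alpha$ the values are polynomials and occur with high multiplicity. Ours only excludes $\alpha$ that are extremely close to a rational function of degree at most one.

\begin{thm}\label{thm:squares}
Let $\alpha$ range over the series that have a denominator of degree in $[m+1,2m-2]$ and satisfy
\begin{equation}\label{eq:nosquare}
\deg\{\alpha v^2\}\ge-m\qquad\text{for all }0\ne v\in\overline{\F}_p[T]\text{ with }\deg v<m,
\end{equation}
where $\{\cdot\}$ is the fractional part. Then the numbers $\iota(\{\alpha n^2\})$, for $n\in\F_p[T]$ of degree less than $m$ and taken up to sign, have Poisson spacings.
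\end{thm}

The first hypothesis is Diophantine, and the second says that no square is an unusually good denominator. They parallel the two hypotheses in \cite{RSZ}. Both hold outside a set of $\alpha$ of measure $O_m(1/p)$. Indeed, the first holds when a Hankel determinant is nonzero, and each $v\in\PP^{m-1}$ violating the second imposes $m$ independent linear conditions on the digits of $\alpha$.

In all three theorems $q$ must be large compared with the degree. We prove nothing for fixed $q$ and growing degree, and the conjectures over the integers remain open.

\subsection{Discussion of the proof}
The lattice points in a window are the rational points in a fiber of a map $\pi:X\to Y$, where $Y$ is the variety of windows. At the scale of the mean spacing, $X$ and $Y$ have the same dimension. The $r$-level correlation is then Poissonian when the monodromy group of $\pi$ is $r$-transitive. We never examine $r$-tuples for $r>2$. Instead we use the fact that a $2$-transitive group containing a transposition is the full symmetric group. This is Harris's approach to Galois groups of enumerative problems \cite{Harris}; for its use in arithmetic over $\F_q[T]$ see \cite{BBR}. The difficulty is to verify both hypotheses for \emph{every} $n$ or $\alpha$, where general position arguments in these parameters are not available.

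For the sphere we sort pairs of nearby points by their squared distance $e$. Up to rotation, a pair is determined by $e$ and a sign at each zero of $e(4n-e)$, and the signs satisfy a parity condition. This is a geometric form of the count of Venkov and Pall behind Linnik's basic lemma, and we prove it with trees as in \cite{ELMV}. Moving $e$ around a hyperplane $e(\theta)=0$, where $n(\theta)=0$, changes exactly two signs. This gives $2$-transitivity.

For the transposition we need a window in which two lattice points collide and nothing else happens. We show that the normal direction to the branch divisor determines the colliding point, so that two collisions cannot be tied together. The same normal direction shows that no lattice point escapes to infinity at that moment.

For Theorems \ref{thm:rect} and \ref{thm:squares}, pairs of points correspond to factorizations of polynomials in a linear system determined by the continued fraction of $\alpha$. We also need adjacent windows to be independent. As in Kurlberg's work on value sets of polynomials \cite{Kurlberg}, this holds because translation moves the branch divisor.

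\section{The set-up}

Throughout, $q$ is odd and $k=\overline{\F}_q$. Let $A_j$ be the space of polynomials in $k[T]$ of degree at most $j$. We also regard its elements as binary forms of degree $j$, which may vanish at $\infty\in\PP^1$. Put $K=k((1/T))$ and $\OO=k[[1/T]]$. For $z\in K$ we write $[z]$ for the polynomial part, $\{z\}=z-[z]$, and $\res z$ for the coefficient of $T^{-1}$. Components and irreducibility are understood over $k$. A property holds at a \emph{general} point if it holds on a dense open set.

Let $X$ and $Y$ be smooth affine varieties of pure dimension $d$, with $Y$ irreducible, and let $\pi:X\to Y$ be generically \'etale. Let $G$ be a finite abelian group that acts on $X$, preserves $\pi$, and acts freely on the geometric generic fiber $\Omega$. Put $D=|\Omega|/|G|$. The monodromy group $M$ of $\pi$ acts on $\Omega$ and commutes with $G$.

Let $X^{(r)}$ be the variety of $r$-tuples of points of $X$ that lie in one fiber of $\pi$ and in distinct $G$-orbits. We call a component of $X^{(r)}$ \emph{dominant} if it dominates $Y$. The dominant components correspond to the orbits of $M$ on $r$-tuples in $\Omega$ lying in distinct $G$-orbits.

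A point $x\in X$ is a \emph{fold} if the fiber of $\pi$ has length $2$ at $x$. The completed local ring of $X$ at $x$ is then obtained from that of $Y$ by adjoining $\sqrt t$, where $t$ is part of a system of local coordinates. Hence the ramification divisor maps locally isomorphically onto the divisor $t=0$, and
\begin{equation}\label{eq:tangent}
\text{the image of $d\pi_x$ is the tangent space to this divisor.}
\end{equation}
We call $y\in Y$ a \emph{simple branch point} if $\pi$ is finite over a neighborhood of $y$, the group $G$ acts freely on $\pi^{-1}(y)$, and the ramified points of $\pi^{-1}(y)$ form a single $G$-orbit of folds.

\section{A random model}

Our model is the set of fixed points of a random element of $M$. For $\omega,\omega'\in\Omega$ in different $G$-orbits, the associated \emph{reflection} exchanges $g\omega$ and $g\omega'$ for each $g\in G$ and fixes all other points. When $G$ is trivial it is a transposition.

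\begin{prop}\label{prop:group}
Suppose that $X^{(2)}$ has exactly one dominant component and that $\pi$ has a simple branch point. Then $M$ contains all reflections. The reflections generate a group that is transitive on $r$-tuples in distinct $G$-orbits for every $r<D$. If $G$ is trivial then $M=S_D$.
\end{prop}

\begin{proof}
Over the completion of $Y$ at a simple branch point, $X$ is a union of trivial sheets and of $|G|$ double covers, which are permuted by $G$. The local Galois group therefore acts through a reflection. Since $M$ is transitive on pairs, it contains all reflections.

Consider two $r$-tuples that agree before the $i$th place and have $i$th entries $\omega\ne\omega'$. If these lie in different orbits, their reflection makes the tuples agree up to the $i$th place. Otherwise we use two reflections, passing through an orbit not met by the first $i$ entries. Such an orbit exists because $i<D$.
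\end{proof}

We pass from irreducibility to counting by the Lang--Weil estimate in the form of \cite{CM}. If $Z$ is an irreducible affine variety defined over $\F_q$, of dimension $d$ and degree at most $C$, and $q>2(d+1)C^2$, then
\begin{equation}\label{eq:LW}
\big|\#Z(\F_q)-q^d\big|\le C^2q^{d-1/2}+5C^{13/3}q^{d-1}.
\end{equation}
Also, a hypersurface of degree $C'$ that does not contain $Z$ contains at most $CC'q^{d-1}$ points of $Z(\F_q)$.

We will further use a standard consequence of the work of Deligne \cite{Deligne} and the Betti number bounds in \cite{Katz}. If $q=p$ and $f$ is a polynomial over $\F_p$ that is not constant on $Z$, then
\begin{equation}\label{eq:Deligne}
\sum_{z\in Z(\F_p)}e^{2\pi if(z)/p}\ll p^{d-1/2},
\end{equation}
where the implied constant depends only on $C$, $\deg f$ and the number of variables.

\section{Pairs of lattice points on a sphere}\label{sec:pairs}

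In this section and the next, $\ell\ge4$, $m=2\ell-2$, the polynomial $n$ is square free of degree $2m$, and $G$ is trivial. Write $Q(x)=\langle x,x\rangle=x_1^2+x_2^2+x_3^2$. We identify $k^3$ with the space of traceless $2\times2$ matrices in such a way that $x^2=Q(x)I$. Then $\mathrm{SO}_3=\PGL_2$ acts by conjugation, and the commutator is a constant multiple of the cross product. Let
\[
X=\{x\in A_m^3: Q(x)=n\},\qquad Y=\{y\in(\OO/T^{-\ell}\OO)^3: Q(y)=T^{-2m}n\},
\]
and let $\pi(x)$ be the class of $T^{-m}x$. By Hensel's lemma, $Y(\F_q)$ is the set of caps.

The variety $Y$ is a tower of affine plane bundles over a smooth affine quadric surface. So it is smooth and irreducible of dimension $2\ell$. Since $n$ is square free, the coordinates of $x\in X$ have no common zero on $\PP^1$. Hence $u\mapsto\langle x,u\rangle$ maps $A_m^3$ onto $A_{2m}$, and $X$ is smooth of pure dimension $m+2=2\ell$.

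\subsection{The fibers}
A point $y\in Y$ has two eigenlines $y_+,y_-\in\PP^1(\OO/T^{-\ell}\OO)$, one for each square root of $T^{-2m}n$. They are distinct modulo $1/T$.

\begin{lem}\label{lem:fiber}
There is a proper closed subset $W\subset\PP^1(\OO/T^{-\ell}\OO)$ such that $\pi$ is finite of degree $2^{2\ell-3}$ over the open set $Y^\circ=\{y:\ y_+,y_-\notin W\}$.
\end{lem}

\begin{proof}
Let $c\in A_m^3$ have its top $\ell$ coefficients given by $y$ and the others zero. The fiber over $y$ consists of the points $c+u$ with $u\in A_{\ell-2}^3$ and
\[
Q(c)-n+2\langle c,u\rangle+Q(u)=0 .
\]
The left side has degree at most $3\ell-4$, and $Q(u)$ has degree at most $2\ell-4$. We thus have $\ell$ linear and $2\ell-3$ quadratic equations in $3\ell-3$ unknowns. By B\'ezout's theorem it suffices to show that they have no solution at infinity when $y\in Y^\circ$.

Such a solution is a vector $u\ne0$ with $Q(u)=0$ and $\langle y,T^{2-\ell}u\rangle\equiv0\pmod{T^{-\ell}}$. Being nilpotent, $u$ has the form $\sigma\cdot v\otimes v$. Here $v$ is a pair of coprime forms of some degree $j$, and $\sigma$ is a form of degree $\ell-2-2j$. Up to a unit,
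\[
\langle y,T^{-2j}v\otimes v\rangle=\det(T^{-j}v,y_+)\det(T^{-j}v,y_-).
\]
One of these determinants is a unit, and $\sigma$ vanishes at $\infty$ to order at most $\ell-2-2j$. So $y_+$ or $y_-$ agrees with the rational map $v$ modulo $T^{-2j-2}$. Rational maps of degree $j$ depend on only $2j+1$ parameters, and $2j+2\le\ell$. The lines with this property for some $j$ therefore lie in a proper closed set $W$.
\end{proof}

\subsection{Pairs with a given Gram matrix}
For $x\in X$ and $0\ne h\in A_{\ell-2}^3$ put
\[
e=Q(h),\qquad f=\langle x,h\rangle,\qquad \delta=ne-f^2=Q(x\times h).
\]
We regard $\delta$ as a form of degree $2m+2\ell-4$. It is nonzero. Indeed, $h$ is not a $k(T)$-multiple of $x$, since $x$ is primitive and of larger degree. So if $\delta=0$ then $x\times h$ is a nonzero nilpotent matrix orthogonal to $x$. Its kernel is an eigenline of $x$ defined over $k(T)$, which is impossible as $n$ is not a square.

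\begin{lem}\label{lem:gram}
For given $e$ and $f$, the pairs $(x,h)$ form finitely many $\PGL_2(k)$-orbits.

Suppose moreover that $\delta$ is square free, prime to $n$ and nonzero at $\infty$. Then at each zero $\theta$ of $\delta$ the matrices $x(\theta)$ and $h(\theta)$ have a unique common eigenline. Let $\epsilon_\theta=\pm\sqrt{n(\theta)}$ be the eigenvalue of $x(\theta)$ on it. For two pairs with the same $e$ and $f$, the values $\epsilon_\theta$ differ at an even number of zeros. If they differ at none, the pairs lie in the same orbit.
\end{lem}

\begin{proof}
Fix a pair $(x,h)$. For $\theta\in\PP^1$ consider the tree of homothety classes of rank two lattices over the completed local ring at $\theta$, with standard vertex $o_\theta$. Let $\Sigma_\theta$ be the set of vertices stable under $x$ and $h$. At $\theta=\infty$ we use $T^{-m}x$ and $T^{2-\ell}h$ in their place.

Suppose that $n(\theta)\ne0$. In a suitable basis $b_1,b_2$ of the standard lattice,
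\[
x=\begin{pmatrix}\sqrt n&0\\0&-\sqrt n\end{pmatrix},\qquad h=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad\delta=nbc.
\]
The vertices stable under $x$ are spanned by $b_1$ and $\varpi^ib_2$, where $\varpi$ is a uniformizer and $i\in\mathbb Z$. Those also stable under $h$ form a segment with $\ord_\theta\delta+1$ vertices. If $\ord_\theta\delta=1$, then the reduction of $h$ is upper triangular at one of the two vertices and lower triangular at the other, and it is diagonal at neither. So the two vertices give the two values of $\epsilon_\theta$.

Suppose that $n(\theta)=0$. Then $x$ generates a ramified discrete valuation ring, which stabilizes just two vertices, so $\Sigma_\theta$ is finite. If also $\delta(\theta)\ne0$, then $\Sigma_\theta$ is a single vertex. To see this, apply the previous paragraph to $x+sh$ in place of $x$, for a general constant $s$.

Any other pair with the same $e,f$ equals $\gamma(x,h)\gamma^{-1}$ for some $\gamma\in\PGL_2(k(T))$, as one sees by matching the bases $x,h,x\times h$. We have $\gamma^{-1}o_\theta\in\Sigma_\theta$ for all $\theta$. These vertices determine $\gamma$ up to left multiplication by $\PGL_2(k)$, because a morphism $\PP^1\to\PGL_2$ is constant. This proves the first and last assertions. Finally, the distance from $o_\theta$ to $\gamma^{-1}o_\theta$ has the parity of $\ord_\theta\det\gamma$, and these orders sum to zero. This proves the parity assertion.
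\end{proof}

\subsection{The pair correlation}
A point $(x,x')$ of $X^{(2)}$ gives a nonzero vector $h=x-x'\in A_{\ell-2}^3$ with
\begin{equation}\label{eq:delta}
f=e/2,\qquad \delta=e(4n-e)/4 .
\end{equation}
By Lemma \ref{lem:gram}, the map $X^{(2)}\to A_{2\ell-4}$ sending $(x,x')$ to $e$ has fibers of dimension at most $3$. In particular $\dim X^{(2)}\le2\ell$.

\begin{prop}\label{prop:pairs}
The variety $X^{(2)}$ has at most one component of dimension $2\ell$.
\end{prop}

\begin{proof}
Let $\mathcal U\subset A_{2\ell-4}$ be the dense open set on which $\delta$ is square free and nonzero at $\infty$. On $\mathcal U$ the polynomial $\delta$ is prime to $n$, since a common zero would be a zero of both $e$ and $4n-e$. Let $\mathcal C\to\mathcal U$ be the finite \'etale cover whose points are the choices of a square root $\epsilon_\theta$ of $n(\theta)$ at each zero $\theta$ of $\delta$.

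We claim that the monodromy group of $\mathcal C$ contains every change of an even number of signs. Let $n(\theta_0)=0$. At a general point of the hyperplane $e(\theta_0)=0$, the polynomials $e$ and $4n-e$ are square free of full degree, and $\theta_0$ is their only zero in common with $n$. Near such a point each of them has one zero $\theta$ close to $\theta_0$, and for that zero $n(\theta)$ is a unit times $e(\theta_0)$. Inertia along the hyperplane therefore fixes all zeros and changes exactly two signs, one at a zero of $e$ and one at a zero of $4n-e$.

The triples $(e,\theta,\theta')$ with $\theta\ne\theta'$, $e(\theta)=0$ and $e(\theta')=4n(\theta')$ form an affine bundle over an irreducible base. So the monodromy is transitive on pairs consisting of a zero of $e$ and a zero of $4n-e$. By conjugation we obtain the sign change at every such pair. These generate all even sign changes, as claimed.

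Now let $Z_1$ and $Z_2$ be components of dimension $2\ell$. Both dominate $\mathcal U$. Lemma \ref{lem:gram} gives a map from the part of $X^{(2)}$ over $\mathcal U$ to $\mathcal C$, whose nonempty fibers are single $\PGL_2(k)$-orbits. The image of $Z_i$ is dense in a component $\mathcal C_i$ of $\mathcal C$. By the parity assertion and the claim, $\mathcal C_1=\mathcal C_2$. Since $\PGL_2$ is connected, it preserves $Z_1$ and $Z_2$. Both therefore contain the whole preimage of a dense open subset of $\mathcal C_1$, and $Z_1=Z_2$.
\end{proof}

\section{Finding a transposition}\label{sec:transposition}

The kernel of $d\pi_x$ is the kernel of the linear map
\begin{equation}\label{eq:linear}
A_{\ell-2}^3\longrightarrow A_{3\ell-4},\qquad\eta\longmapsto\langle x,\eta\rangle,
\end{equation}
between spaces of dimension $3\ell-3$. Let $R\subset X$ be the zero set of its determinant. It is not empty: write $n=bc$ with $b,c$ of degree $m$, and take $x=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ and $\eta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

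\begin{lem}\label{lem:fold}
The set $R$ has pure dimension $2\ell-1$. At a general point $x$ of any component of $R$, the kernel of \eqref{eq:linear} is spanned by a vector $\eta$ with $\deg Q(\eta)=2\ell-4$, and $x$ is a fold.
\end{lem}

\begin{proof}
Consider the pairs $(x,\eta)$ with $\eta\ne0$ in the kernel. By Lemma \ref{lem:gram} with $f=0$, the map $(x,\eta)\mapsto e=Q(\eta)\in A_{2\ell-4}$ has fibers of dimension at most $3$. So these pairs form a variety of dimension at most $2\ell$. On the other hand, each component of $R$ has dimension at least $2\ell-1$, and $\eta$ may be scaled. It follows that each component has dimension $2\ell-1$, that the kernel at its general point is a line, and that the corresponding $e$ fill a dense subset of $A_{2\ell-4}$.

Near $x$ the fiber is given by $2\langle x,u\rangle+Q(u)=0$ with $u\in A_{\ell-2}^3$. So $x$ is a fold unless $e=\langle x,u\rangle$ for some such $u$. In that case put $\Delta=\det(x,\eta,u)$, a polynomial of degree at most $2m-2$. Computing the Gram determinant of $x,\eta,u$ gives $\Delta^2\equiv-e^3\pmod n$. By Lagrange interpolation,
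\[
0=\sum_{n(\theta)=0}\frac{\Delta(\theta)}{n'(\theta)}=\sum_{n(\theta)=0}\pm\frac{e(\theta)\sqrt{-e(\theta)}}{n'(\theta)}.
\]
The linear forms $e\mapsto e(\theta)$ are pairwise non-proportional, so their square roots are linearly independent over the function field of $A_{2\ell-4}$. Hence for general $e$ the sum is nonzero for every choice of signs.
\end{proof}

In particular $\pi$ is generically \'etale, and $D=2^{2\ell-3}$ by Lemma \ref{lem:fiber}.

We next identify the normal to the branch divisor. Every tangent vector to $Y$ at $y$ has the form $a\times y$ with $a\in\OO^3$. So a covector $\psi\ne0$ at $y$ can be written as
\begin{equation}\label{eq:covector}
\psi(a\times y)=\res\langle\eta_\psi,a\rangle
\end{equation}
for a unique $\eta_\psi\ne0$ whose coordinates lie in the span of $T^{-1},1,\dots,T^{\ell-2}$.

\begin{lem}\label{lem:normal}
If $\pi(x)=y$ and $\psi$ annihilates the image of $d\pi_x$, then $\eta_\psi\in A_{\ell-2}^3$ and $\langle x,\eta_\psi\rangle=0$.
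\end{lem}

\begin{proof}
For constant $a$ the vector $a\times x$ is tangent to $X$. Hence $\eta_\psi$ has no term in $T^{-1}$. Now let $a=\{T^{-j}x\}$ with $j\ge1$. Then $a\times x=-[T^{-j}x]\times x$ is a polynomial vector of degree at most $m$ orthogonal to $x$, so it is also tangent to $X$. (These are the Lax vector fields of \cite{Mumford}.) Therefore
\[
0=\res\langle\eta_\psi,\{T^{-j}x\}\rangle=\res\big(T^{-j}\langle\eta_\psi,x\rangle\big)
\]
for all $j\ge1$, and the polynomial $\langle\eta_\psi,x\rangle$ vanishes.
\end{proof}

\begin{prop}\label{prop:simple}
Let $B$ be the closure of the image of a component of $R$. Then a general point of $B$ is a simple branch point.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fold}, $B$ is a divisor and every ramified point over a general $y\in B$ is a fold. Let $\psi\ne0$ annihilate $T_yB$ and put $\eta=\eta_\psi$. By \eqref{eq:tangent} and Lemma \ref{lem:normal}, this one vector $\eta$ spans the kernel of \eqref{eq:linear} at every ramified point $x$ over $y$. In particular $\deg Q(\eta)=2\ell-4$.

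\emph{The point $y$ lies in $Y^\circ$.} Otherwise $B$ is a component of, say, the set $\{y_+\in W\}$. Complete $T^{-m}x$ to a basis of $\OO^3$ by nilpotent matrices $N_+,N_-$ whose kernels are its two eigenlines. They are orthogonal to $x$, and $\langle N_+,N_-\rangle$ is a unit. Conjugating $y$ by $1+aN_+$, with $a\in\OO$, does not change $y_+$. As $y$ lies on no other component of $\{y_+\in W\}$, these conjugates stay in $B$. By \eqref{eq:covector} we get $\res\langle\eta,aN_+\rangle=0$ for all $a\in\OO$, so that $\deg\langle\eta,N_+\rangle\le-2$.

However, $\eta=\eta_+N_++\eta_-N_-$ with $\deg\eta_\pm\le\ell-2$, and $Q(\eta)=2\eta_+\eta_-\langle N_+,N_-\rangle$ has degree $2\ell-4$. Thus $\deg\langle\eta,N_+\rangle=\deg\eta_-=\ell-2$, a contradiction.

\emph{There is only one ramified point over $y$.} Otherwise the pairs $(x,x')$ of distinct ramified points over general points of $B$ form a subset of $X^{(2)}$ of dimension at least $2\ell-1$. For such a pair, $x$ and $h=x-x'$ are orthogonal to $\eta$. Hence $x\times h=c\,\eta_0$, where $\eta_0$ is the primitive part of $\eta$ and $c$ is a form of degree at least $m$. So $c^2$ divides $\delta=e(4n-e)/4$. Since the fibers of $X^{(2)}\to A_{2\ell-4}$ have dimension at most $3$, it suffices to show that such $e$ have codimension at least $2$.

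At a multiple zero $\theta\in\PP^1$ of $\delta$, either $n(\theta)=e(\theta)=0$, or one of $e$ and $4n-e$ vanishes twice. The first case is one linear condition at one of finitely many points. The second is two linear conditions at a moving point. As $2\ell-3\ge5$, the form $e$ can be prescribed arbitrarily on any subscheme of $\PP^1$ of length at most $5$. So two distinct multiple zeros occur only in codimension at least $2$. If instead $c$ has a single zero, then $e$ or $4n-e$ vanishes there to order at least $3$, which again has codimension at least $2$.
\end{proof}

\section{Rectangles and squares}\label{sec:quadratic}

In this section $q=p>3$ and $m\ge8$. We treat two cases together. For \emph{rectangles}, $\alpha$ is as in Theorem \ref{thm:rect} and
\[
X=A_{m-1}^2,\qquad d=2m,\qquad G=\{\pm1\}^2,\qquad\vartheta(x,y)=T^{1-2m}(\alpha x^2+y^2).
\]
For \emph{squares}, $\alpha$ is as in Theorem \ref{thm:squares} and
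\[
X=A_{m-1},\qquad d=m,\qquad G=\{\pm1\},\qquad\vartheta(v)=\{\alpha v^2\}.
\]
Let $\pi(v)\in Y=k^d$ be the vector of coefficients of $T^{-1},\dots,T^{-d}$ in $\vartheta(v)$, and let $\tau(v)$ be the coefficient of $T^{-d-1}$. Let $e_0$ be the last basis vector of $k^d$. Write $\pi(v)=\beta(v,v)$ with $\beta$ symmetric and bilinear.

\subsection{Factorizations}

\begin{lem}\label{lem:roots}
Let $c\ge1$ and $L\ge c+5$, and suppose that $\alpha$ has a denominator of degree in $[c,L]$. Then the space
\[
V=\{z\in A_L:\ \deg\{\alpha z\}\le-c\}
\]
has dimension $L-c+2$. A general $z\in V$ is square free of degree $L$ and has $\deg\{\alpha z\}=-c$. The monodromy group of its roots is $S_L$.

If also $\deg\alpha=0$, then for general $z$ the polynomial $[\alpha z]$ is square free of degree $L$ and prime to $z$. The joint monodromy group of the roots of $z$ and $[\alpha z]$ is $S_L\times S_L$.
\end{lem}

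\begin{proof}
Give $k[T]^2$ the logarithmic norm
\[
\|(z,z')\|=\max\big(\deg z-L,\ \deg(\alpha z-z')+c\big).
\]
The vectors of norm at most $0$ are the $(z,[\alpha z])$ with $z\in V$. By basis reduction \cite{Lenstra} there is a basis $(P,S),(P',S')$ of $k[T]^2$ that is orthogonal for this norm, with norms $-a\le-b$ satisfying $a+b=L-c$. The given convergent and its predecessor are independent vectors of norm at most $0$. Hence $b\ge0$, and
\[
(z,[\alpha z])=g\,(P,S)+g'(P',S'),\qquad g\in A_a,\quad g'\in A_b .
\]
This gives the dimension, and $a\ge3$. Orthogonality also shows that the coefficient of $T^L$ in $z$ and the coefficient of $T^{-c}$ in $\{\alpha z\}$ are independent linear forms on $V$. In particular $P$ and $P'$, viewed as forms of degrees $L-a$ and $L-b$, have no common zero on $\PP^1$.

Fix a general $g'$ and let $g$ vary. Then $z$ does not vanish at the zeros of $P$. Away from them it can be prescribed arbitrarily on any subscheme of length at most $4$. So the variety of $(g,\theta)$ with $z(\theta)=0$, and that of $(g,\theta,\theta')$ with two distinct zeros, are affine bundles over irreducible bases. Moreover the general $z$ is square free.

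Now fix a general $\theta$, and take $g$ general subject to $z$ having a multiple zero at $\theta$. This zero is exactly double. There is no other multiple zero, because that would impose two more conditions at one moving point. Thus $g$ is a simple branch point, and the group is $S_L$ by Proposition \ref{prop:group}.

If $\deg\alpha=0$, the same argument applies to $[\alpha z]$, and $\gcd(z,[\alpha z])=\gcd(g,g')$. For the special $g$ just chosen, $[\alpha z]$ is nonzero at $\theta$ since $g'(\theta)\ne0$. The same dimension count shows that it has no multiple zero elsewhere. So the joint group contains a transposition of the roots of $z$ that fixes the roots of $[\alpha z]$. As it maps onto both factors, it is $S_L\times S_L$.
\end{proof}

We apply this with $L=2m-2$, taking $c=2$ for rectangles and $c=m+1$ for squares.

\begin{lem}\label{lem:qpairs}
The variety $X^{(2)}$ is irreducible of dimension $d$, and $\tau(v)\ne\tau(v')$ at its general point. The ramification locus $R$ of $\pi$ is an irreducible hypersurface, and $d\pi$ has a one-dimensional kernel at its general point.
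\end{lem}

\begin{proof}
Put $u=v-v'$ and $w=v+v'$. Then $\pi(v)=\pi(v')$ means that $\beta(u,w)=0$. This identifies $X^{(2)}$ with the variety $I$ of pairs $(u,w)$ such that
\[
\begin{array}{ll}
z=u_1w_1\in V\setminus\{0\}\ \text{ and }\ u_2w_2=-[\alpha z]&\quad\text{(rectangles)},\\[2pt]
z=uw\in V\setminus\{0\}&\quad\text{(squares)}.
\end{array}
\]
Here the excluded case $z=0$ is exactly the case $v'\in Gv$.

The fibers of $I\to V$ have dimension $2$ for rectangles and $1$ for squares. In both cases this is $d-\dim V$. Every component of $I$ has dimension at least $d$, since $I$ is open in a variety defined by $d$ equations in $2d$ variables. So every component dominates $V$. By Lemma \ref{lem:roots} the monodromy is transitive on the ways to divide the roots between the factors. Hence $I$ is irreducible of dimension $d$. The difference $\tau(v)-\tau(v')$ is the coefficient of $T^{-c}$ in $\{\alpha z\}$, which is nonzero in general.

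The kernel of $d\pi_v$ is $\{w:\beta(v,w)=0\}$. Outside the subspaces where $G$ does not act freely, which have codimension $m$, the set $R$ is therefore the projection of $I$ to the first factor. Since $w$ may be scaled, this projection has dimension at most $d-1$. But $R$ is the zero set of a determinant of linear forms. So $R$ is an irreducible hypersurface, and the general kernel is a line.
\end{proof}

\subsection{The branch divisor}
For general $v\in R$, let $w$ span the kernel of $d\pi_v$, and let $\lambda\ne0$ be a linear form on $k^d$ that annihilates its image. We may regard $(v,w)$ as a general point of $I$. Let
\[
U_\lambda=\{u\in X:\ \lambda(\beta(u,\cdot))=0\}
\]
be the radical of the quadratic form $\lambda\circ\pi$. Note that $v$ is a fold if and only if $\lambda(\pi(w))\ne0$.

\begin{lem}\label{lem:radical}
A general $v\in R$ is a fold, and $\lambda(e_0)\ne0$. The space $U_\lambda$ contains no nonzero $u$ with $\pi(u)=0$, and it meets the fiber through $v$ exactly in $Gv$. Moreover $D\ge2^{m-2}$.
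\end{lem}

\begin{proof}
\emph{Squares.} We may take $\lambda(\vartheta)=\res(w\vartheta)$. Then $\lambda(e_0)$ is the coefficient of $T^{m-1}$ in $w$, which is nonzero. The variety $I$ is symmetric, so $w$ is also a general point of $R$, and $U_\lambda=\ker d\pi_w=kv$. By \eqref{eq:nosquare}, $\pi$ vanishes only at $0$. This proves the assertions on $U_\lambda$, and B\'ezout's theorem gives $D=2^{m-1}$.

The Jacobian of $\pi$ at $v$ is a constant multiple of $\det(\res(\alpha vT^{i+j}))_{0\le i,j<m}$. At our point its differential is a nonzero multiple of $f\mapsto\res(\alpha fw^2)$, and this does not vanish because $\pi(w)\ne0$. Hence $R$ has degree $m>3$. The cubic form $\lambda(\pi(w))=\res(\alpha w^3)$ has gradient $3\pi(w)$, so it is not the zero form. It therefore does not vanish on $R$.

\emph{Rectangles.} Write $v=(x,y)$ and $w=(w_1,w_2)$. These four polynomials have degree $m-1$, and their product is square free. From $\deg(\alpha xw_1+yw_2)\le-2$ we get
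\[
\alpha\,\frac{w_1}{y}=-\frac{w_2}{x}+O(T^{-2m}).
\]
So the linear form $\lambda(\vartheta)=\res(T^{2m-1}\vartheta\,w_1/y)$ satisfies
\begin{equation}\label{eq:form}
\lambda(\pi(x',y'))=-\res\frac{w_2x'^2}{x}+\res\frac{w_1y'^2}{y}.
\end{equation}
The radical of \eqref{eq:form} is $kx\oplus ky$. It contains $v$, so this $\lambda$ is the form we want. Also $\lambda(e_0)\ne0$, because $w_1/y$ has degree $0$.

On the radical we have $\pi(sx,ty)=s^2\pi(x,0)+t^2\pi(0,y)$. The vector $\pi(0,y)$ is nonzero and its last coordinate is $0$. The last coordinate of $\pi(x,0)$ is $\res(\alpha x^2)$. This is a nonzero quadratic form, since $V\ne A_{2m-2}$, and every $x\ne0$ occurs in $I$. So the two vectors are in general independent, which proves the assertions on $U_\lambda$.

Suppose that \eqref{eq:form} vanishes at $(x',y')=w$ identically on $I$. The substitution $(x,w_1)\mapsto(x/s,sw_1)$ preserves $I$ and multiplies the two terms by $s^3$ and $s$. So $\res(w_1w_2^2/y)=0$ identically. Keeping $z$, $y$ and $w_2$ fixed, we may take for $w_1$ any divisor of $z$ of degree $m-1$, and these divisors span $A_{m-1}$. Then $y$ divides $w_2^2$, which is false. Hence $v$ is a fold.

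Finally, consider the fiber through $(0,y)$ for a general $y\in A_{m-1}$. The differential of $\pi$ is injective in the second variable and zero in the first. Eliminating the second variable leaves $m$ equations in $x$, beginning with quadratic terms. The common zeros of these quadratic terms satisfy
\[
\res(\alpha x^2)=0,\qquad y\mid[\alpha x^2].
\]
The first equation defines a variety of dimension $m-2$ in $\PP^{m-1}$. For each $x$ on it the nonzero polynomial $[\alpha x^2]$ has finitely many divisors up to scalars. So for general $y$ there is no solution $x\ne0$. Thus $(0,y)$ is an isolated point of its fiber, of length $2^m$. It follows that $4D=|\Omega|\ge2^m$.
\end{proof}

\begin{prop}\label{prop:joint}
Let $1\le s<p$. The joint monodromy group of the $s$ maps $\pi-je_0$, $0\le j<s$, contains every reflection of each generic fiber, acting trivially on the other fibers.
\end{prop}

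\begin{proof}
Let $B$ be the closure of $\pi(R)$, with reduced equation $\phi=0$, and let $b$ be a general point of $B$. The ramified points over $b$ are general points of $R$, hence folds. By \eqref{eq:tangent} they all lie in $U_\lambda$ for $\lambda=d\phi_b$. By Lemma \ref{lem:radical} they form a single orbit. The action of $G$ on the fiber is free, as it is free outside codimension $m$.

Suppose that $\pi$ is not proper near $b$. Then there is an arc $v=t^{-j}v_1(t)$, with $j\ge1$, $v_1\in k[[t]]^d$ and $v_0=v_1(0)\ne0$, such that $\pi(v)\equiv b\pmod t$. We have $\pi(v_0)=0$, so $v_0\notin U_\lambda$. Choose $u$ with $\lambda(\beta(v_0,u))\ne0$. Then
\[
\pi(v+\sigma t^ju)=\pi(v)+2\sigma\beta(v_1,u)+\sigma^2t^{2j}\pi(u).
\]
Modulo $t$, the polynomial $\phi(\pi(v+\sigma t^ju))$ has a simple root at $\sigma=0$. By Hensel's lemma it has a root $\sigma\in tk[[t]]$. The new arc lies in $\pi^{-1}(B)$ and shows that $\pi^{-1}(B)\to B$ is not proper near $b$. But $\pi^{-1}(B)$ has dimension $d-1$, so it is finite over a dense open subset of $B$. This contradiction shows that $b$ is a simple branch point.

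Let $\Sigma\subset k^d$ be the closed set over which $\pi$ is not finite and \'etale. Since $\pi$ is homogeneous, $B$ and all components of $\Sigma$ are cones. Suppose that $B+ce_0\subset\Sigma$ for some $c\ne0$. Then $B+ce_0$ is a cone, so $B+ce_0=B+\rho ce_0$ for all $\rho\in k^\times$. This forces $\lambda(e_0)=0$, contrary to Lemma \ref{lem:radical}.

Consequently a general point of $B-je_0$ is a simple branch point for the $j$th map, and the other maps are finite and \'etale there. This gives one reflection of the $j$th fiber that acts trivially on the others. By Lemma \ref{lem:qpairs} its conjugates give all of them.
\end{proof}

\section{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We use the notation of Sections \ref{sec:pairs} and \ref{sec:transposition}. By Propositions \ref{prop:pairs}, \ref{prop:simple} and \ref{prop:group} we have $M=S_D$. So for $j\le D$ the variety $X^{(j)}$ has a unique dominant component $Z_j$. It has dimension $2\ell$, and by uniqueness it is defined over $\F_q$.

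Let $1\le r\le D$ and $C=2^{r(2m+1)}$. By B\'ezout's inequality, the degrees of the components of $X^{(j)}$ sum to at most $C$ for each $j\le r$, and $\deg Y\le C$. We may assume that $q\ge C^{10}$, since otherwise \eqref{eq:uniform} is trivial. The images of all non-dominant components, for $j\le r$, lie in a hypersurface of degree at most $rC$ that does not contain $Y$. Discard the caps on this hypersurface, and let $\mathcal N$ be the number of lattice points in a random remaining cap.

The points of $Z_j(\F_q)$ are counted by applying \eqref{eq:LW} to the closure of $Z_j$. The points of the closure that lie on a diagonal or over a discarded cap are contained in a hypersurface of degree at most $r^2+rC$ that does not contain $Z_j$. Hence
\begin{equation}\label{eq:moments}
S_j:=\mathbb E\binom{\mathcal N}{j}=\frac{1+O(C^5q^{-1/2})}{j!}\qquad(0\le j\le r),
\end{equation}
and the discarded caps have proportion $O(C^5q^{-1/2})$. The Bonferroni inequalities give
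\[
\bigg|\mathbb P(\mathcal N=i)-\sum_{j=i}^{r-1}(-1)^{j-i}\binom jiS_j\bigg|\le\binom riS_r\quad(i<r),\qquad\mathbb P(\mathcal N\ge r)\le S_r .
\]
The same inequalities hold for a Poisson variable of mean one, with $S_j=1/j!$. Summing over $i$ and using $C^5\le2^{20r\ell}$ proves \eqref{eq:uniform}.

For \eqref{eq:exact} take $r=D$, and discard also the $O_\ell(q^{2\ell-1})$ caps in the image of $X^{(D+1)}$. Then $\mathcal N\le D$, and inclusion--exclusion applied to \eqref{eq:moments} gives the result.
\end{proof}

We note that $X$ is irreducible. Indeed, a non-dominant component would have fibers of positive dimension, contradicting $\dim X^{(2)}\le2\ell$. So $\#\mathcal E(n)\sim q^{2\ell}$ when $\ell=o(\log q)$. This gives the statement on nearest neighbors made after Theorem \ref{thm:sphere}.

\begin{proof}[Proof of Theorems \ref{thm:rect} and \ref{thm:squares}]
We use the notation of Section \ref{sec:quadratic}. The list consists of the numbers $\theta=\iota(\vartheta(v))$ for $v\in X(\F_p)/G$, so $N\sim p^d/|G|$ as $p\to\infty$. If $J$ is the integer with base $p$ digits $\pi(v)$, then
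\[
p^d\theta=J+\tau(v)/p+O(1/p),
\]
where $\tau(v)$ is read in $\{0,\dots,p-1\}$. Now choose $J$ uniformly in $[0,p^d)$, with digit vector $y$, and consider the point process $\Xi=\{p^d\theta_i-J\}$. Fix $s$. With probability $1-O(s/p)$, the digit vector of $J+j$ is $y+je_0$ for all $0\le j<s$.

Fix $m$, an integer $r<D$, and $j_1,\dots,j_r\in[0,s)$. Consider the variety of $(y,v_1,\dots,v_r)$ such that $\pi(v_i)=y+j_ie_0$ and the $v_i$ lie in distinct $G$-orbits. By Propositions \ref{prop:joint} and \ref{prop:group} it has exactly one component $Z$ that dominates $Y$. As before, we remove the other components, and the points with nontrivial stabilizer, by discarding $O_{m,s}(p^{d-1})$ values of $y$.

Let $h_1,\dots,h_r\in\F_p$ with, say, $h_1\ne0$. We claim that $\sum_ih_i\tau(v_i)$ is not constant on $Z$. Over the generic point of $Y$, fix $v_2,\dots,v_r$. Since $r<D$, at least two orbits remain available for $v_1$, and both give points of $Z$. By Lemma \ref{lem:qpairs}, $\tau$ takes different values on them. This proves the claim.

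By \eqref{eq:LW}, \eqref{eq:Deligne} and Weyl's criterion, $Z(\F_p)$ has $(1+o(1))p^d$ points, and the vectors $(\tau(v_i)/p)_{i\le r}$ equidistribute in $[0,1]^r$ as $p\to\infty$. Both statements are uniform in $\alpha$. Each $r$-tuple of points of $\Xi$ is counted $|G|^r$ times. Thus, after discarding an event of probability $o(1)$, the factorial moment measures of $\Xi$ on $[0,s)$ of every order less than $D$ converge to those of a Poisson process of intensity $1/|G|$.

By Lemma \ref{lem:radical}, $D\to\infty$ as $m\to\infty$. Take any sequence of admissible $(m,p,\alpha)$ with $m\to\infty$ and $p$ large enough in terms of $m$. Along it, the method of moments shows that $\Xi$ converges in distribution to this Poisson process on $[0,\infty)$.

Let $F(\Xi)$ be the number of points of $\Xi$ in $[0,1)$ whose next $t$ gaps, multiplied by $N/p^d$, lie in $I_1,\dots,I_t$. Then $F(\Xi)$ converges in distribution to the corresponding count for the Poisson process. It is at most the number of points of $\Xi$ in $[0,1)$. That number converges in distribution and its mean tends to the limiting mean $1/|G|$, so it is uniformly integrable. Since the gaps of a Poisson process are independent and exponential, we obtain
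\[
\mu_{t,N}(I_1\times\dots\times I_t)=\frac{p^d}{N}\,\mathbb EF(\Xi)+o(1)\longrightarrow\prod_{i=1}^t\int_{I_i}e^{-s}\,ds .
\]
This proves \eqref{eq:gaps}.
\end{proof}

\end{document}
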